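\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Real}{Re}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
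\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Universal complexes and the Fano visitor problem for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a K3 surface of Picard number 1 and genus $g$. Aravena proved that $D^b(X)$ embeds in the derived category of a smooth Fano variety if $g\not\equiv 3\bmod 4$, and of a smooth weak Fano variety otherwise. We give a shorter proof. For $g\geq4$ the host is a moduli space of self-dual Bridgeland stable complexes on $X$, and we show that its universal complex is the kernel of a fully faithful functor. This is checked by hand on $\Bl_X\PP^g$, and it passes across each later wall by a comparison of two long exact sequences. The argument needs neither the description of the wall-crossings as flops and flips nor a semiorthogonal decomposition for flips.
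\end{abstract}

\section{Introduction}
We work over $\CC$. A smooth projective variety $X$ is a \emph{Fano visitor} if $D^b(X)$ admits a fully faithful exact functor to $D^b(Y)$ for some smooth Fano variety $Y$. It is a \emph{weak Fano visitor} if the same holds for a smooth projective $Y$ with $-K_Y$ nef and big. Bondal asked whether all smooth projective varieties are Fano visitors; the answer is yes for complete intersections \cite{KKLL}, for instance.

Throughout, $X$ is a K3 surface with $\Pic X=\mathbb{Z}\Lambda$ and $\Lambda$ ample. We put $h=c_1(\Lambda)$ and define the genus $g$ by $h^2=2g-2$. Our purpose is to give a simple proof of the main theorem of \cite{Aravena}.

\begin{thmx}[Aravena]\label{A}
A K3 surface of Picard number 1 and genus $g$ is a Fano visitor when $g\not\equiv 3\bmod 4$, and a weak Fano visitor when $g\equiv 3\bmod 4$.
\end{thmx}

The genera $2$ and $3$ take a few lines. For the others we prove a more precise statement, which identifies the embedding. Consider the Mukai vector and the duality
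\[
v=(0,h,1-g),\qquad \Psi(E)=R\cH om(E,\Lambda^*[1]).
\]
There is a path of stability conditions $\sigma_t$ whose moduli spaces $\cM_t$ of objects of class $v$ carry an involution $\tau$ induced by $\Psi$.

\begin{thmx}\label{B}
Let $g\geq 4$ and let $\varepsilon>0$ be small. The fixed locus of $\tau$ on $\cM_{1+\varepsilon}$ has a rational component $Y$ of dimension $g$, with a universal complex $\cE\in D^b(X\times Y)$, such that the Fourier--Mukai functor $\Phi_\cE\colon D^b(X)\to D^b(Y)$ is fully faithful. The divisor $-K_Y$ is nef and big, and it is ample if $g\not\equiv3\bmod 4$.
\end{thmx}

As $t$ decreases to $1$ we meet finitely many walls $t_0>t_1>\dots>t_n$. Just below $t_0$ the fixed locus has a component $M_0=\PP^g$. Let $M_i$ be its proper transform just below $t_i$. The proof has three steps.
\begin{enumerate}[i)]
\item The universal complexes of $M_{i-1}$ and $M_i$ differ by an elementary modification on a blow-up of $M_{i-1}$.
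\item For $i=1$ the blow-up is $\Bl_X\PP^g$. There the modified complex is explicit. We see directly that it gives a fully faithful functor, and that $-K$ is a positive multiple of the Bayer--Macr\`i divisor of $\sigma_1$.
\item For $i\geq2$ the centre of the blow-up has codimension at least $2$ and is fibred in projective spaces of positive dimension. These two facts imply that both properties in ii) survive the modification.
\end{enumerate}
The Bayer--Macr\`i divisor is ample in its own chamber, so the process ends with a Fano variety unless $t=1$ is a wall. That happens only if $g\equiv3\bmod4$.

\subsection{Relation to previous work}
The host $Y$ is the one found by Aravena \cite{Aravena}. The path of stability conditions, the involution and the projective bundles of Section \ref{walls} appear in work of Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS}. Arcara and Bertram \cite{AB} had earlier crossed the rank one walls by elementary modifications, in analogy with the stable pairs of Thaddeus \cite{Thaddeus}, and Martinez \cite{Martinez} studied the duality. The use of symmetric squares in Lemma \ref{fixed} is taken from \cite{Aravena}. We prove below what we need of this geometry.

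The proof in \cite{Aravena} embeds all of $D^b(M_{i-1})$ in $D^b(M_i)$. It starts from the chamber decomposition of the movable cone and the description of the wall-crossings as Mukai flops \cite{BM2,FMOS}, and restricts the flops to standard flips. It then determines, by an analysis of signs, which of two eigenbundles is flipped on which fixed component, and extends the semiorthogonal decomposition for flips to twisted projective bundles. Finally it computes the ample cones and compares the ranks on the two sides of each flip. We follow a single kernel instead, and these steps disappear. In particular the criterion in iii) is symmetric in the two eigenbundles, so we never have to tell them apart. The longer route gives more, namely a full decomposition of $D^b(Y)$ and further Fano visitors, and we do not reprove those results.

The idea of following a universal family across walls comes from the case of curves, where Tevelev and Torres \cite{TT} and Lee and Moon \cite{LM} carry it out with windows for variation of GIT. Here windows are replaced by the direct argument of Proposition \ref{cross}.

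\subsection{Organization}
Section \ref{prelim} lists the general results that we use. Section \ref{walls} describes the objects destabilized at a wall. Steps i) and iii) are in Section \ref{modif}, and step ii) is in Section \ref{first}. The theorems are proved in Section \ref{proofs}.

\section{Stability conditions and duality}\label{prelim}
Functors are derived, and $\Hom^\bullet$ denotes the sum of all $\Ext$ groups. For $\cE\in D^b(X\times B)$ and $x\in X$ we write $\cE_x\in D^b(B)$ for the restriction to $\{x\}\times B$. A morphism $B'\to B$ and its product with $X$ are denoted by the same letter. By the criterion of Bondal and Orlov \cite[Proposition~7.1]{Huybrechts}, for $B$ smooth and projective, $\Phi_\cE\colon D^b(X)\to D^b(B)$ is fully faithful if and only if $\Hom(\cE_x,\cE_x)=\CC$ for all $x$, and $\Ext^i(\cE_x,\cE_y)=0$ unless $x=y$ and $0\leq i\leq2$. Thus full faithfulness depends only on the dimensions of the groups $\Ext^i(\cE_x,\cE_y)$.

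We write an algebraic Mukai vector $w$ as $[r,d,s]$ when $w\cdot e^{h/2}=(r,dh/2,s)$. Here $r$ and $d$ are integers of the same parity, and
\[
\langle[r,d,s],[r',d',s']\rangle=\tfrac{g-1}{2}dd'-rs'-r's,\qquad \Psi[r,d,s]=[-r,d,-s].
\]
For a point $z\in X$ with ideal sheaf $I_z$ we have
\[
v=[0,2,0],\qquad v(\cO_X)=[1,1,\tfrac{g+3}{4}],\qquad v(I_z)=[1,1,\tfrac{g-1}{4}].
\]

Let $\cA$ be the tilt of the category of coherent sheaves at the slope of $-h/2$. Let $\omega$ be the positive multiple of $h$ with $\omega^2=t$, and set
\[
Z_t(w)=\langle e^{-h/2+i\omega},w\rangle=\frac{rt}{2}-s+i\,d\,\frac{\omega\cdot h}{2}.
\]
By \cite[Sections~6, 10 and 11]{Bridgeland}, $\sigma_t=(Z_t,\cA)$ is a stability condition, depending continuously on $t$, provided that no class of square $-2$ and positive rank has $Z_t\in\mathbb{R}_{\leq0}$. Such a class with $d=0$ has $r$ even and $s=1/r$, so the proviso holds for $t>1/2$. From now on $t>1/2$. When we speak of semistable objects of a given class, we take them in $\cA$.

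We use the following standard facts.
\begin{enumerate}[(S1)]
\item\label{Sdual} $\Psi$ takes $\sigma_t$-stable objects of phase $\phi$ to $\sigma_t$-stable objects of phase $1-\phi$ \cite[Proposition~2.11]{BM2}.

\item\label{Smod} The class $w$ of a stable object satisfies $w^2\geq-2$. Suppose that $w$ is primitive, $w^2\geq-2$, and no object of class $w$ is strictly $\sigma_t$-semistable. Then the stable objects of class $w$ form a smooth connected projective symplectic variety of dimension $w^2+2$. Its tangent space at $E$ is $\Ext^1(E,E)$, and it has a universal complex, possibly twisted by a Brauer class \cite[Theorem~1.3 and Section~6]{BM1}. For $w=v$ we call this variety $\cM_t$. It has dimension $2g$.

\item\label{Snear} $\cM_t$ is constant on any interval without strictly semistable objects of class $v$. For any $t$ and small $\varepsilon>0$, an object of class $v$ is $\sigma_{t\pm\varepsilon}$-stable if and only if it is $\sigma_t$-semistable and each of its proper nonzero subobjects of $\sigma_t$-phase $1/2$ has $\sigma_{t\pm\varepsilon}$-phase less than $1/2$. This is the usual wall and chamber structure \cite[Section~9]{Bridgeland}, \cite[Section~2]{BM1}.

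\item\label{Sample} Choose $G_t\in K(X)\otimes\mathbb{R}$, affine linear in $t$, with $\chi(-\otimes G_t)=\Real Z_t$. For a family $\cE$ of objects of class $v$ over a smooth projective variety $B$, put
\[
\lambda_t(\cE)=c_1\bigl(\pi_{B*}(\cE\otimes\pi_X^*G_t)\bigr)\in\Pic B\otimes\mathbb{R}.
\]
Since $\Real Z_t(v)=0$, twisting $\cE$ by a line bundle on $B$ does not change this class, and
\begin{equation}\label{degree}
\lambda_t(\cE)\cdot C=\Real Z_t\bigl(\pi_{X*}(\cE|_{X\times C})\bigr)
\end{equation}
for each curve $C\subset B$. So $\lambda_t$ is a positive multiple of the Bayer--Macr\`i divisor. If $B\subset\cM_t$ and $\cE$ is the universal complex, then $\lambda_t(\cE)$ is ample \cite[Theorem~1.3]{BM1}.
\end{enumerate}

By \ref{Sdual}, $\Psi$ induces an involution $\tau$ of $\cM_t$, whose fixed locus is smooth. A smooth projective rational variety has trivial Brauer group. Hence a rational component of $\Fix(\tau)$ has an untwisted universal complex, unique up to a line bundle on that component.

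\section{Walls and the fixed locus of the involution}\label{walls}
Each Jordan--H\"older factor of a semistable object with $d>0$ has $d\geq1$. So semistable objects with $d=1$ are stable. For the same reason, a strictly $\sigma_t$-semistable object of class $v$ has exactly two factors, and their classes are $u$ and $v-u=\Psi u$, where
\begin{equation}\label{u}
u=[r,1,rt/2],\qquad r\text{ is odd},\qquad u^2=2m-2\ \text{ for an integer }m\geq0.
\end{equation}
We call $t$ a \emph{wall} if there is a Mukai vector $u$ as in (\ref{u}). We write $N_u$ for the moduli space of $\sigma_t$-stable objects of class $u$, which has dimension $2m$. Expanding $u^2$ gives
\begin{equation}\label{wall}
r^2t=\frac{g+3}{2}-2m.
\end{equation}
Thus there are finitely many walls, each with finitely many classes $u$. The two largest walls are
\[
t_0=\frac{g+3}{2}\quad(r=\pm1,\ m=0),\qquad t_1=\frac{g-1}{2}\quad(r=\pm1,\ m=1),
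\]
and on the remaining walls $|r|\geq3$ or $m\geq2$. If $t=1$ is a wall, then $g+3=2r^2+4m$ with $r$ odd, so $g\equiv3\bmod4$.

The sheaves $\cO_X$ and $I_z$ are $\sigma_t$-stable. Indeed, they lie in $\cA$ and have $d=1$, so a destabilizing subobject would have $d=0$. It would then be a zero-dimensional sheaf, which is impossible. Therefore, for $r=1$, the space $N_u$ is $\{\cO_X\}$ at $t_0$ and $\{I_z\}_{z\in X}\simeq X$ at $t_1$.

Fix a wall $t$ and write $\cM_\pm=\cM_{t\pm\varepsilon}$. Objects $T\in N_u$ and $Q\in N_{v-u}$ are stable of the same phase and are not isomorphic. So $\Hom^\bullet(Q,T)$ and $\Hom^\bullet(T,Q)$ are concentrated in degree $1$, where they have dimension
\[
e=\langle u,v-u\rangle=\frac{g-1}{2}+r^2t=g+1-2m.
\]
Let $\cP_u\to N_u\times N_{v-u}$ be the \'etale locally trivial bundle whose fibre is the projective space of lines in $\Ext^1(Q,T)$. It parametrizes nonsplit extensions
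\begin{equation}\label{ext}
T\longrightarrow E\longrightarrow Q.
\end{equation}

\begin{lemma}\label{ambient}
The locus $\cP_\pm\subset\cM_\pm$ of strictly $\sigma_t$-semistable objects is the disjoint union of the varieties $\cP_u$ with $\pm r>0$, each embedded as a closed subvariety. The tangent space of $\cP_u$ at $E$ is the kernel of the composition map
\[
\kappa\colon\Ext^1(E,E)\to\Ext^1(T,Q).
\]
\end{lemma}
\begin{proof}
In a nonsplit extension (\ref{ext}), $T$ is the only proper nonzero subobject of $E$ of phase $1/2$, and $\Real Z_{t\pm\varepsilon}(T)=\pm r\varepsilon/2$. By \ref{Snear}, the universal extensions define a bijective morphism from the disjoint union onto $\cP_\pm$.

A tangent vector to $\cP_u$ is an extension $\tilde T\to\tilde E\to\tilde Q$ over the ring $R$ of dual numbers. Suppose that $\tilde E\simeq E\otimes R$. Since $\Hom(T,Q)=0$, we have $\Hom(T\otimes R,\tilde Q)=0$. So this isomorphism extends to a morphism from the constant extension to the given one, which is an isomorphism because it is one on the closed fibre. Hence the tangent vector is zero, and $\cP_u\to\cM_\pm$ is a closed embedding.

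The class of $\tilde E$ lies in $\ker\kappa$, because $T\to E$ deforms with it. Moreover $\cP_u$ has dimension $4m+e-1$, hence codimension $e-1$. It remains to see that $\kappa$ has rank at least $e-1$. Factor it as
\[
\Ext^1(E,E)\to\Ext^1(T,E)\to\Ext^1(T,Q).
\]
The first arrow is surjective, because $\Ext^2(Q,E)\to\Ext^2(E,E)$ is Serre dual to the isomorphism $\Hom(E,E)\to\Hom(E,Q)$. The cokernel of the second arrow embeds in $\Ext^2(T,T)=\CC$.
\end{proof}

Applying $\Psi$ to (\ref{ext}) shows that $\tau$ preserves $\cP_u$ and covers the map $(T,Q)\mapsto(\Psi Q,\Psi T)$. So the fixed points of $\tau$ in $\cP_u$ lie over the graph $\{(T,\Psi T)\}\simeq N_u$.

\begin{lemma}\label{fixed}
Let $t\geq1$. On the fibre of $\cP_u$ over $(T,\Psi T)$, the map $\tau$ is induced by a linear involution of $\Ext^1(\Psi T,T)$. The smaller of its two eigenspaces has dimension
\[
m+(|r|-1)(|r|t+1).
\]
In particular, both eigenspaces have dimension at least $2$ if $1\leq t<t_1$.
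\end{lemma}
\begin{proof}
We have $\Ext^1(\Psi T,T)=\Hom(T^\vee\otimes\Lambda^*,T)=H^0(T\otimes T\otimes\Lambda)$, and $T\otimes T\otimes\Lambda$ has no other cohomology. Dualizing a triangle transposes its connecting morphism, and transposition exchanges the two factors $T$. Both statements hold up to an overall sign, which does not affect the projective space. The two eigenspaces therefore have dimensions $\chi(S^2T\otimes\Lambda)$ and $\chi(\wedge^2T\otimes\Lambda)$, with sum $e$.

In $K$-theory, $[S^2T]-[\wedge^2T]$ is the Adams operation $\psi^2[T]$, which multiplies $\ch_k$ by $2^k$. From $\ch(T)e^{h/2}=(r,h/2,rt/2-r)$ we get $\ch(\psi^2[T]\otimes\Lambda)=(r,h,2rt-4r)$. By Riemann--Roch, the two dimensions differ by $2r(t-1)$. By (\ref{wall}) we have $e/2=r^2t+m-1$, and subtracting $|r|(t-1)$ gives the formula.
\end{proof}

\begin{lemma}\label{centre}
Let $t\geq 1$, let $M$ be a component of $\Fix(\tau,\cM_\pm)$ of dimension $g$, and put $P=M\cap\cP_\pm$. Then $P$ is smooth, and $\kappa$ is injective on the normal spaces of $P$ in $M$. Each component of $P$ is a bundle of projective spaces over some $N_u$, with fibre $\PP(V)$ for one of the eigenspaces $V$ of Lemma \ref{fixed}. Its codimension in $M$ is the dimension of the other eigenspace.
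\end{lemma}
\begin{proof}
The set $P$ is a union of components of the fixed locus of $\tau$ on the smooth variety $\cP_\pm$. Hence it is smooth and has the stated bundle structure. Its tangent space at $E$ is $(T_E\cP_\pm)^\tau=T_EM\cap\ker\kappa$. The codimension is $g-(2m+\dim V-1)=e-\dim V$.
\end{proof}

\section{Elementary modifications}\label{modif}
In this section $t\geq1$ is a wall, and $M$ is a rational component of $\Fix(\tau,\cM_+)$ of dimension $g$, with universal complex $\cE$. We assume that $P=M\cap\cP_+$ has codimension at least $2$ in $M$.

The extensions (\ref{ext}) fit into a triangle on $X\times P$,
\begin{equation}\label{family}
\cT\longrightarrow\cE|_{X\times P}\longrightarrow\cQ.
\end{equation}
Indeed, on a component of $P$, let $\cT_0$ be the pullback of the possibly twisted universal complex of $N_u$. At each point $\Hom(T,E)=\CC$ and the negative $\Ext$ groups vanish. So the relative $\Hom$ from $\cT_0$ to $\cE$ is a line bundle $\mathcal{L}$ on $P$, with the opposite twist, and its formation commutes with base change. Take $\cT=\cT_0\otimes\mathcal{L}$ with the evaluation map. On a fibre $\PP(V)$ of $P\to N_u$, the triangle (\ref{family}) is the universal extension
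\begin{equation}\label{fibre}
T\boxtimes\cO(1)\longrightarrow\cE|_{X\times\PP(V)}\longrightarrow\Psi T\boxtimes\cO,
\end{equation}
up to a common twist by a line bundle on $\PP(V)$.

Let $b\colon W\to M$ be the blow-up along $P$ and $j\colon D\hookrightarrow W$ the exceptional divisor. We keep the names $\cE$, $\cT$, $\cQ$ for the pullbacks to $X\times W$ and $X\times D$. The \emph{elementary modification} $\cF$ is defined by the triangle
\begin{equation}\label{mod}
\cF\longrightarrow\cE\xrightarrow{\ \rho\ }j_*\cQ\xrightarrow{\ \delta\ }\cF[1],
\end{equation}
where $\rho$ is adjoint to $j^*\cE\to\cQ$. The counit $j^*j_*\cQ\to\cQ$ has cone $\cQ(-D)[2]$. Applying the octahedral axiom to $j^*\cE\to j^*j_*\cQ\to\cQ$ and twisting by $\cO(D)$, we obtain a triangle
\begin{equation}\label{reverse}
\cQ\longrightarrow j^*\cF(D)\longrightarrow\cT(D).
\end{equation}
Under the identification $j^*\cF(D)=j^!\cF[1]$, its first arrow is adjoint to $\delta$, up to sign.

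\begin{lemma}\label{transform}
The complex $\cF$ is a family of objects of $\cM_-$. It defines a birational morphism $b'\colon W\to M'$ onto a component $M'$ of $\Fix(\tau,\cM_-)$, and $M'\setminus\cP_-=M\setminus P$. If $\cE'$ is a universal complex on $M'$, then $b'^*\cE'$ and $\cF$ differ by a line bundle on $W$.
\end{lemma}
\begin{proof}
Away from $D$ the fibres of $\cF$ are $\sigma_t$-stable. Let $w\in D$ lie over $E\in P$. By (\ref{reverse}), the fibre of $\cF$ at $w$ is an extension $Q\to F\to T$.

Its class is computed in the usual way (compare \cite[Section~5]{AB}). Restrict to a curve through $w$ transverse to $D$, with local parameter $f$. Its image in $M$ has a tangent vector $\xi\in\Ext^1(E,E)$ not tangent to $P$. The chain $f\cF\to f\cE\to\cF\to\cE$ has successive cones $Q,T,Q$, and $\cE/f^2\cE$ is the self-extension of $E$ with class $\xi$. So $F=\cF/f\cF$ is obtained from this self-extension by pulling back along $T\to E$ and pushing out along $E\to Q$. Its class is therefore $\pm\kappa(\xi)$, which is nonzero by Lemma \ref{centre}. By Lemma \ref{ambient}, $F\in\cM_-$.

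The resulting morphism $W\to\cM_-$ is the identity on $M\setminus P$. This set is a component of the fixed locus of $\tau$ in the common open subset $\cM_+\setminus\cP_+=\cM_-\setminus\cP_-$. So its closure $M'$ is a component of $\Fix(\tau,\cM_-)$. It is rational, so $\cE'$ exists. Finally, two families of stable objects with the same classifying morphism differ by a line bundle.
\end{proof}

Both $b$ and $b'$ are birational morphisms of smooth projective varieties, so $b^*$ and $b'^*$ are fully faithful. We may therefore compare $\cE$ and $\cE'$ on $W$. The next proposition is the main point of the paper.

\begin{proposition}\label{cross}
Let $t$ be a wall with $1\leq t<t_1$, and let $M$ be any rational component of $\Fix(\tau,\cM_+)$ of dimension $g$. Then $P$ has codimension at least $2$, so that $M'$ and $\cE'$ are defined, and the following hold.
\begin{enumerate}[i)]
\item $M\dasharrow M'$ is an isomorphism in codimension one. It identifies $\lambda_a(\cE)$ with $\lambda_a(\cE')$ for all $a$.
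\item $\Phi_\cE$ is fully faithful if and only if $\Phi_{\cE'}$ is.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemmas \ref{fixed} and \ref{centre}, both $P\subset M$ and $M'\cap\cP_-\subset M'$ have codimension at least $2$. On the common complement, $\cE$ and $\cE'$ differ by a line bundle. This proves i).

For ii), fix $x,y\in X$. We claim that
\begin{equation}\label{vanish}
\Hom^\bullet_D(\cT_x,\cQ_y)=0,\qquad\Hom^\bullet_D(\cQ_x,\cT_y(D))=0.
\end{equation}
The first group can be computed on $P$, since $D\to P$ is a projective bundle. By (\ref{fibre}), the restriction of $\cT_x^\vee\otimes\cQ_y$ to a fibre $\PP(V)$ of $P\to N_u$ is a sum of shifts of $\cO(-1)$. This has no cohomology because $\dim V\geq2$. For the second group, $\cQ_x^\vee\otimes\cT_y(D)$ restricts to a sum of shifts of $\cO(-1)$ on each fibre of $D\to P$. These fibres have positive dimension because $P$ has codimension at least $2$. The claim follows.

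Put $G^i=\Ext^i_D(\cQ_x,\cQ_y)$ and consider the maps
\begin{align*}
G^i&\longrightarrow\Ext^i_W(\cE_x,j_*\cQ_y),&\varphi&\mapsto j_*\varphi\circ\rho_x,\\
G^i&\longrightarrow\Ext^{i+1}_W(j_*\cQ_x,\cF_y),&\varphi&\mapsto\delta_y\circ j_*\varphi.
\end{align*}
By adjunction, these are composition with the arrow $j^*\cE_x\to\cQ_x$ of (\ref{family}) and with the arrow $\cQ_y\to j^*\cF_y(D)$ of (\ref{reverse}). Both are isomorphisms by (\ref{vanish}).

Now apply $\Hom(\cE_x,-)$ to the triangle (\ref{mod}) at $y$, and apply $\Hom(-,\cF_y)$ to the same triangle at $x$. With the above identifications we get long exact sequences
\begin{align*}
G^{i-1}\xrightarrow{\theta^{i-1}}\Ext^i(\cE_x,\cF_y)\longrightarrow\Ext^i(\cE_x,\cE_y)\longrightarrow G^i\xrightarrow{\theta^i}\Ext^{i+1}(\cE_x,\cF_y),\\
G^{i-1}\xrightarrow{\theta^{i-1}}\Ext^i(\cE_x,\cF_y)\longrightarrow\Ext^i(\cF_x,\cF_y)\longrightarrow G^i\xrightarrow{\theta^i}\Ext^{i+1}(\cE_x,\cF_y).
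\end{align*}
In both of them $\theta^i$ is, up to sign, the same map $\varphi\mapsto\delta_y\circ j_*\varphi\circ\rho_x$. Hence
\[
\dim\Ext^i(\cE_x,\cE_y)=\dim\coker\theta^{i-1}+\dim\ker\theta^i=\dim\Ext^i(\cF_x,\cF_y).
\]
The last number equals $\dim\Ext^i_{M'}(\cE'_x,\cE'_y)$ by Lemma \ref{transform}. We conclude by the Bondal--Orlov criterion.
\end{proof}

\section{The first two walls}\label{first}
Assume that $g\geq4$. Then $t_1>1$, and $\Lambda$ is very ample \cite{SD}. Let $\cM$ be the moduli space for $t_1<t<t_0$. At the wall $t_0$, Lemma \ref{ambient} gives a subvariety
\[
M_0=\PP\bigl(\Ext^1(\cO_X,\Psi\cO_X)\bigr)=\PP\bigl(H^0(X,\Lambda)^*\bigr)=\PP^g\subset\cM.
\]
With $H$ the hyperplane class, its universal complex is the extension
\begin{equation}\label{E0}
\Lambda^*\boxtimes\cO(H)[1]\longrightarrow\cE\longrightarrow\cO_{X\times M_0}.
\end{equation}

\begin{lemma}\label{M0}
$M_0$ is a component of $\Fix(\tau,\cM)$. Its locus $P$ of strictly $\sigma_{t_1}$-semistable objects is the surface $X$, embedded by $|\Lambda|$. In (\ref{family}) we may take $\cT$ to be the ideal sheaf $I_\Delta$ of the diagonal, with $\cT\to\cH^0(\cE|_{X\times P})=\cO$ the inclusion.
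\end{lemma}
\begin{proof}
At $t_0$ one of the eigenspaces in Lemma \ref{fixed} is zero, so $\tau$ fixes $M_0$ pointwise. Since $\PP^g$ has no holomorphic $2$-forms, it is Lagrangian in $\cM$, and its normal bundle is the indecomposable bundle $\Omega_{\PP^g}$. So $\tau$ acts on the normal bundle by $1$ or by $-1$. In the first case $\tau$ would be the identity of $\cM$. But $\tau$ moves the extensions at the wall $t_1$ that lie over $(I_z,\Psi I_{z'})$ with $z\neq z'$. Hence the sign is $-1$, and $M_0$ is a component.

The object $E$ given by $\xi\in H^0(\Lambda)^*$ lies in $P$ exactly when $\Hom(I_z,E)\neq0$ for some $z$. Since $\Ext^1(I_z,\Lambda^*)=H^1(I_z\otimes\Lambda)^*=0$, the group $\Hom(I_z,E)$ is the kernel of the map
\[
\CC=\Hom(I_z,\cO_X)\longrightarrow\Ext^2(I_z,\Lambda^*)=H^0(I_z\otimes\Lambda)^*,\qquad1\mapsto\xi|_{H^0(I_z\otimes\Lambda)}.
\]
It is nonzero exactly when $\xi$ is proportional to evaluation at $z$, and then it is all of $\Hom(I_z,\cO_X)$. So $P=X$, and for $\cT_0=I_\Delta$ the line bundle $\mathcal{L}$ is trivialized by the inclusion $I_\Delta\subset\cO$.
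\end{proof}

The surface $P=X$ has codimension $g-2\geq2$, so Lemma \ref{transform} applies at the wall $t_1$. It gives a family $\cF$ on $W=\Bl_X\PP^g$ and a birational morphism $b'\colon W\to M_1$. Let $\cE^1$ be a universal complex on $M_1$.

\begin{proposition}\label{base}
The functor $\Phi_{\cE^1}$ is fully faithful, and $-K_{M_1}=4\lambda_1(\cE^1)$.
\end{proposition}
\begin{proof}
It suffices to prove both statements for $\cF$ on $W$. Indeed, $b'^*$ is fully faithful, and $b'_*$ takes $K_W$ to $K_{M_1}$ and $\lambda_1(\cF)$ to $\lambda_1(\cE^1)$.

\emph{The complex $\cF_x$.} Let $\Gamma\subset X\times D$ be the graph of $D\to X$. Its fibre over $x\in X$ is $\Gamma_x\simeq\PP^{g-3}$. This has codimension $3$ in $W$, and its normal bundle has determinant $\cO(-1)$. By Lemma \ref{M0}, the map $\rho$ induces on cohomology sheaves the two restriction maps
\[
\Lambda^*\boxtimes\cO_W(H)\to\Lambda^*\boxtimes\cO_D(H),\qquad\cO_{X\times W}\to\cO_\Gamma.
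\]
Both are surjective, so their kernels are $\cH^{-1}(\cF)$ and $\cH^0(\cF)$. Put $A=\cO_W(H-D)$. Restricting to $x$, we obtain the second of the triangles
\begin{equation}\label{two}
\cO_W\longrightarrow\cO_{\Gamma_x}\longrightarrow I_{\Gamma_x}[1],\qquad\qquad A[1]\longrightarrow\cF_x\longrightarrow I_{\Gamma_x}.
\end{equation}
It does not split. Indeed, for $w\in\Gamma_x$ we have $\Tor_2(I_{\Gamma_x},\cO_w)\neq0$, as $\Gamma_x$ has codimension $3$. On the other hand, the fibre of $\cF$ at $w$ is an extension of $I_x$ by $\Psi I_x$. Both are represented by complexes of vector bundles in degrees $-1$ and $0$, so $\Tor_2(\cF_x,\cO_w)=0$.

\emph{Full faithfulness.} We claim that for all $x$,
\begin{equation}\label{four}
\Hom^\bullet(\cO_{\Gamma_x},\cO_W)=\Hom^\bullet(\cO_W,I_{\Gamma_x})=0,\qquad\Hom^\bullet(\cF_x,A)=\Hom^\bullet(A,I_{\Gamma_x})=0.
\end{equation}
The first group is $H^\bullet(\PP^{g-3},\cO(-1))[-3]=0$ by duality. The second vanishes because $H^\bullet(\cO_W)=H^\bullet(\cO_{\Gamma_x})=\CC$. The fourth vanishes because $H^\bullet(W,A^*)=H^\bullet(\PP^g,\cO(-1))=0$ and $A^*|_{\Gamma_x}=\cO(-1)$. For the third, note that $H^\bullet(W,A)=H^\bullet(\PP^g,I_X(1))=0$, because $X$ is embedded by the complete system $|\Lambda|$ and $\Lambda$ has no higher cohomology. By duality, $\Hom^\bullet(\cO_{\Gamma_x},A)=\CC[-3]$. Hence $\Hom^\bullet(I_{\Gamma_x},A)=\CC[-2]$, and this space is spanned by the class of the nonsplit triangle in (\ref{two}). Since $\Hom^\bullet(A,A)=\CC$, it follows that $\Hom^\bullet(\cF_x,A)=0$.

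From (\ref{two}) and (\ref{four}) we get
\[
\Hom^\bullet(\cF_x,\cF_y)\simeq\Hom^\bullet(\cF_x,I_{\Gamma_y})\simeq\Hom^\bullet(I_{\Gamma_x},I_{\Gamma_y})\simeq\Hom^\bullet(\cO_{\Gamma_x},I_{\Gamma_y}[1])\simeq\Hom^\bullet(\cO_{\Gamma_x},\cO_{\Gamma_y}).
\]
The functor $\Phi_{\cO_\Gamma}$ is fully faithful: this is Orlov's theorem for a blow-up along a smooth centre of codimension at least $2$ \cite{Orlov}. By the Bondal--Orlov criterion, so is $\Phi_\cF$.

\emph{The canonical class.} We have $-K_W=(g+1)H-(g-3)D$. A class in $\Pic W\otimes\mathbb{R}$ is determined by its degrees on a line $\gamma\subset\PP^g\setminus X$ and on a line $\gamma'\subset\Gamma_z$. By (\ref{E0}) and (\ref{reverse}), the Mukai vectors of $\pi_{X*}(\cF|_{X\times\gamma})$ and $\pi_{X*}(\cF|_{X\times\gamma'})$ are $v+v(\Psi\cO_X)$ and $v+v(\Psi I_z)$. So (\ref{degree}) gives
\[
\lambda_1(\cF)\cdot\gamma=\frac{g+3}{4}-\frac12=\frac{g+1}{4},\qquad\lambda_1(\cF)\cdot\gamma'=\frac{g-1}{4}-\frac12=\frac{g-3}{4}.
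\]
The degrees of $-K_W$ on these lines are $g+1$ and $g-3$. Hence $-K_W=4\lambda_1(\cF)$.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}\label{proofs}
\begin{proof}[Proof of Theorem \ref{B}]
Let $t_0>t_1>\dots>t_n$ be the walls in $[1,\infty)$. Start from Proposition \ref{base} and apply Proposition \ref{cross} at $t_2,\dots,t_n$ in turn. For $1\leq i\leq n$ we obtain a rational component $M_i$ of $\Fix(\tau,\cM_{t_i-\varepsilon})$, of dimension $g$, with a universal complex $\cE^i$ such that
\[
\Phi_{\cE^i}\text{ is fully faithful},\qquad-K_{M_i}=4\lambda_1(\cE^i).
\]

If $t_n>1$, take $Y=M_n$. Then $t=1$ is not a wall and $Y\subset\cM_{1+\varepsilon}=\cM_1$. By \ref{Sample}, $-K_Y$ is ample. As noted after (\ref{wall}), this case includes every $g\not\equiv3\bmod4$.

If $t_n=1$, then $n\geq2$, and we take $Y=M_{n-1}\subset\cM_{1+\varepsilon}$. The class $\lambda_{1+\varepsilon}$ is ample on $Y$ for all small $\varepsilon>0$, so $\lambda_1$ is nef. The class $\lambda_{1-\varepsilon}$ is ample on $M_n$, hence big on $Y$ by Proposition \ref{cross} i). Therefore $-K_Y=2\lambda_{1+\varepsilon}+2\lambda_{1-\varepsilon}$ is nef and big.
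\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $g\geq4$ this follows from Theorem \ref{B}. For $g=2,3$ we add two variables, as is done for complete intersections in \cite{KKLL}. By \cite{SD}, $X$ is a double plane $w^2=f_6(x_0,x_1,x_2)$ if $g=2$, and a quartic $f_4(x_0,\dots,x_3)=0$ if $g=3$. Let $S$ be, respectively, the double cover of $\PP^4$ or the quartic in $\PP^5$ given by
\[
w^2=f_6+y_0^6+y_1^6,\qquad f_4+y_0^4+y_1^4=0.
\]
Then $S$ is a smooth fourfold with $-K_S=2H$, where $H$ is the pullback of the hyperplane class, and $X=\{y_0=y_1=0\}\subset S$. The blow-up $Y=\Bl_XS$, with exceptional divisor $D$, embeds in $S\times\PP^1$. Its anticanonical class $H+(H-D)$ is the restriction of the ample class $\cO_S(H)\boxtimes\cO(1)$. So $Y$ is Fano, and $D^b(X)$ embeds in $D^b(Y)$ by \cite{Orlov}.
\end{proof}

\subsection{Examples}
For $g=4,5,6$, equation (\ref{wall}) has no solution with $1\leq t<t_1$, so the host is $M_1$. For $g=28$, the walls in $[1,\infty)$ are $t=31/2-2m$ with $0\leq m\leq7$. The last one, $t=3/2$, carries two classes of positive rank, with $(r,m)=(1,7)$ and $(3,1)$. By Lemma \ref{fixed}, the eigenspaces have dimensions $7,8$ for the first and $12,15$ for the second. These numbers agree with the table in \cite{Aravena}.

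\end{document}
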